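\documentclass[reqno]{amsart}
\usepackage[T5]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs,hyperref}
\newcommand{\fp}{\mathbb F_p}
\newcommand{\p}{\mathcal P}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dlog}{dlog}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Frobenius descent and the Lannes-Zarati homomorphism]{Frobenius descent and the mod $p$ Lannes-Zarati homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Chơn and Như that, for an odd prime $p$, the third Lannes-Zarati homomorphism is injective in stem zero and vanishes in positive stems. The proof does not use the computation of $\Ext_A^3(\fp,\fp)$, and it applies equally to $\varphi_s$ for $3\le s\le p$.
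\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime and $A$ the mod $p$ Steenrod algebra. The work of Lannes and Zarati \cite{LZ}, \cite{Zarati} provides homomorphisms
\[
\varphi_s=\varphi_s^{\fp}:\Ext_A^{s,s+t}(\fp,\fp)\to(\fp\otimes_A\mathscr R_s\fp)^\#_t,
\]
where $\mathscr R_s$ is the Singer construction and $\#$ denotes the linear dual. They approximate the Hurewicz map of $QS^0$ on the $E_2$-term of the Adams spectral sequence (see Kuhn \cite{Kuhn}), and they are conjectured to vanish for $s>2$ and $t>0$. The first main theorem of Chơn and Như \cite[Theorem 6.1]{CN} is the case $s=3$ of the following statement.

\vspace{.2cm}
\noindent\textbf{Theorem \ref{thm:main}.}
\textit{Let $p$ be an odd prime and $3\le s\le p$. Then $\varphi_s$ is injective for $t=0$ and zero for every $t>0$. In particular, this holds for $\varphi_3$ at every odd prime.}
\vspace{.2cm}

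We have not found the cases $s>3$ in the literature. The calculations for $B\mathbb Z/p$ in \cite{CN} are independent of this theorem and are not treated here.

The proof in \cite{CN} starts from the determination of $\Ext_A^3(\fp,\fp)$ by Liulevicius \cite{Liu} and Aikawa \cite{Aikawa}. It takes their list of twenty-three families, with representatives in the lambda algebra, and evaluates each family in the Dyer-Lashof algebra. Our proof needs no list of classes, no representatives and no Adem relations. We consider a counterexample $\alpha$ of least stem and argue as follows.
\begin{enumerate}
\item The form $\varphi_s(\alpha)$ extends from $\mathscr R_s\fp$ to the whole Dickson-M\`ui algebra, and it still kills the $A$-decomposable elements.
\item The action of the Milnor derivations on this larger algebra forces $2p^2(p-1)$ to divide $s+t$.
\item In such a degree, a congruence shows that $\alpha=\p^0\alpha'$, where $\p^0$ is induced by the Frobenius. Then $\alpha'$ is a smaller counterexample.
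\end{enumerate}

Apart from Zarati's theorem, which is part of the definition of $\varphi_s$, we quote four general tools: the Dickson-M\`ui theorem, the Cartan-Eilenberg spectral sequence, the Cartier operator, and Powell's version \cite{Powell} of the Singer-Hưng-Sum complex \cite{HS}. No result of \cite{CN1} or \cite{CN} enters the proof.

Several of the ideas have earlier sources. The study of $\varphi_s$ through decomposable Dickson invariants is due, for $p=2$, to Hưng-Peterson \cite{HP} and Hưng \cite{Hung97}. The compatibility of $\varphi_s$ with $\p^0$ is due to Hưng \cite{Hung03} for $p=2$ and to Chơn-Như \cite{CN} for $p$ odd; we reprove the part that we need. The formulas for the Milnor derivations are classical (see \cite{Wilkerson}, \cite{KM}). On polynomial forms, the Cartier operator is the map of Kameko \cite{Kameko} and Minami \cite{Minami}. The recent preprint \cite{OpenAI} on the Curtis conjecture also uses Cartier halving on Dickson ideals, together with functionals that extend to a larger ideal. It concerns homotopy classes at $p=2$, and we use none of its results.

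Section 2 collects the invariant theory and the chain complex. Section 3 proves the two facts about $\Ext_A$ that we need. Section 4 recalls $\varphi_s$ and extends its values to the Dickson-M\`ui algebra. Section 5 treats $\p^0$ and the Cartier operator, and Section 6 proves the theorem.

\section{Preliminaries}

We write $\Ext_A^{s,d}$ for $\Ext_A^{s,d}(\fp,\fp)$ and $\bar A$ for the augmentation ideal. Let $A'\subset A$ be the algebra of reduced powers. It is also a quotient of $A$, with dual $A'_*=\fp[\xi_1,\xi_2,\dots]\subset A_*$. We put $\xi_0=1$ and $\xi_k=0$ for $k<0$. Let $Q_k\in A$ $(k\ge0)$ and $\theta_k\in A'$ $(k\ge1)$ be the Milnor basis elements dual to $\tau_k$ and $\xi_k$.

\subsection{The Dickson-M\`ui algebra}
Let
\[
P_s=H^*B(\mathbb Z/p)^s=E(x_1,\dots,x_s)\otimes\fp[y_1,\dots,y_s],\qquad
L=\det(y_j^{p^i})_{0\le i<s,\,1\le j\le s}.
\]
Define $c_i,r_i\in P_s[L^{-1}]$, for $0\le i<s$, by the linear systems
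\begin{equation}\label{eq:def}
y_j^{p^s}+\sum_{i<s}c_iy_j^{p^i}=0,\qquad x_j=\sum_{i<s}r_iy_j^{p^i}\qquad(1\le j\le s).
\end{equation}
Up to sign, $c_i$ is the Dickson invariant $q_{s,i}$ and $c_0r_i$ is the M\`ui invariant $R_{s;i}$. We have
\[
|c_i|=2(p^s-p^i),\quad |r_i|=1-2p^i,\quad c_0=\pm L^{p-1},\quad r_0\cdots r_{s-1}=x_1\cdots x_s/L.
\]
For $I\subset\{0,\dots,s-1\}$ and $b\in\mathbb Z\times\mathbb Z_{\ge0}^{s-1}$, put $r_I=\prod_{i\in I}r_i$ and $c^b=c_0^{b_0}\cdots c_{s-1}^{b_{s-1}}$.

\begin{theorem}[Dickson \cite{Dickson}, M\`ui \cite{Mui}]\label{thm:DM}
The monomials $r_Ic^b$ form a basis of $\Gamma_s=P_s[L^{-1}]^{GL_s}$. Moreover:
\begin{enumerate}
\item $Z_s=P_s^{GL_s}$ is spanned by those with $b_0\ge1$ and those with $I=\emptyset$, $b_0=0$;
\item its subalgebra $\mathscr B[s]=\mathscr R_s\fp$, the image of $H^*B\Sigma_{p^s}$ in $P_s$, is spanned by those with $2b_0\ge|I|$.
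\end{enumerate}
\end{theorem}

The operations $Q_k$ and $\theta_k$ are derivations, with $Q_kx_j=\theta_ky_j=y_j^{p^k}$ and $Q_ky_j=\theta_kx_j=0$. Applying them to \eqref{eq:def} and comparing coefficients gives
\begin{align}
Q_kc_i&=0,& Q_kr_i&=\delta_{ik}\quad(0\le k<s),\label{eq:Q}\\
\theta_sc_i&=c_0c_i,& \theta_kc_i&=-\delta_{ik}c_0\quad(1\le k<s).\label{eq:theta}
\end{align}

\subsection{The chain complex for destabilization}
Let $c_i',r_i'$ be the invariants in rank $s-1$, and put
\[
u=x_s-\sum_{i<s-1}r_i'y_s^{p^i},\qquad
v=\Bigl(y_s^{p^{s-1}}+\sum_{i<s-1}c_i'y_s^{p^i}\Bigr)\Big/c_0'.
\]
Then $\Gamma_s\subset\Gamma_{s-1}\otimes E(u)\otimes\fp[v^{\pm1}]$, and the residue $\partial:\Gamma_s\to\Gamma_{s-1}$ of Hưng and Sum \cite{HS} takes, up to sign, the coefficient of $uv^{-1}$. We have $u\equiv x_s\pmod{y_s}$ and $v\equiv y_s\pmod{y_s^2}$. An element involving a negative power of $v$ therefore has a pole along $y_s=0$. Hence
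\begin{equation}\label{eq:cycles}
\partial Z_s=0.
\end{equation}

For an $A$-module $M$, let $\mathscr DM$ be its largest unstable quotient, and let $\mathscr D_s$ be the left derived functors of $\mathscr D$. The projection $\mathscr DM\to\Sigma\mathscr D\Sigma^{-1}M$ induces canonical maps $\mathscr D_sM\to\Sigma\mathscr D_s\Sigma^{-1}M$.

\begin{theorem}[{Powell \cite[Theorem 1 and Sections 5--9]{Powell}}]\label{thm:Powell}
For each integer $m$, the spaces
\[
C(m)_s=\Sigma^s\Span\{r_Ic^b\in\Gamma_s:\ 2b_0-|I|\ge s-1-m\},\qquad C(m)_0=\fp,
\]
with differential $\pm\partial$, form a complex of $A$-modules. There are $A$-linear isomorphisms $H_sC(m)\cong\Sigma^m\mathscr D_s\Sigma^{-m}\fp$, under which the inclusion $C(m)\subset C(m+1)$ induces the canonical map.
\end{theorem}

To compare notation, $C(m)$ is $\Sigma^m\mathfrak D_\bullet\Sigma^{-m}\fp$, where $\mathfrak D_sM=\Sigma\mathscr R_s\Sigma^{s-1}M$ is Powell's complex. With $\mathfrak e=L^{(p-1)/2}$, the module $\Sigma^{-k}\mathscr R_s\Sigma^k\fp$ is the $GL_s$-invariant part of $\mathfrak e^kE(\mathfrak er_0,\dots,\mathfrak er_{s-1})\otimes\fp[\mathfrak e,c_1,\dots,c_{s-1}]$. The natural inclusion $\mathfrak D_\bullet M\subset\Sigma\mathfrak D_\bullet\Sigma^{-1}M$ induces the canonical map on $H_0$, and so on every $H_s$ by the universal property of derived functors.

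\section{The cohomology of the Steenrod algebra}

The Frobenius $a\mapsto a^p$ of $A_*$ induces the power operation $\p^0:\Ext_A^{s,d}\to\Ext_A^{s,pd}$, and likewise for $A'$.

\begin{proposition}\label{pro:Ext}
Let $3\le s\le p$.
\begin{enumerate}
\item If $t>0$ is divisible by $2(p-1)$, then $\Ext_A^{s,s+t}=0$.
\item If $n\ge p^{s+1}$ is divisible by $p^2(p-1)$, then $\p^0:\Ext_A^{s,2n/p}\to\Ext_A^{s,2n}$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
The Cartan-Eilenberg spectral sequence of $A'_*\to A_*\to E(\tau_0,\tau_1,\dots)$ has
\[
E_2^{i,j}=\Cotor^i_{A'_*}(\fp,S^j)\Longrightarrow\Ext_A^{i+j}
\]
(see \cite[Section 4.4 and Appendix A1.3]{Ravenel}). Here $S^j$ is the space of homogeneous polynomials of degree $j$ in classes $a_0,a_1,\dots$, with $|a_k|=2p^k-1$ and coaction $a_k\mapsto\sum_{l\ge0}\xi_{k-l}^{p^l}\otimes a_l$. The internal degrees of $E_2^{i,j}$ are congruent to $j$ modulo $2(p-1)$. Since $s<2(p-1)$, at most one $j$ contributes to a given $\Ext_A^{s,d}$.

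In (1), this is $j=s$, and $E_2^{0,s}$ is the space of primitives of $S^s$. The coefficient of $a_0^s$ in the coaction of $a_{k_1}\cdots a_{k_s}$ is $\xi_{k_1}\cdots\xi_{k_s}$. These coefficients are linearly independent. So the only primitives are the multiples of $a_0^s$, and they have $t=0$.

In (2), it is $j=0$. Thus $\Ext_{A'}^{s,2n}\to\Ext_A^{s,2n}$ is surjective, and it suffices to prove (2) for $A'$. We call half the internal degree the \emph{weight}, and use the extension
\[
\fp[\xi_1^p,\xi_2^p,\dots]\to A'_*\to\fp[\xi_1,\xi_2,\dots]/(\xi_1^p,\xi_2^p,\dots).
\]
In the quotient each $\xi_k$ is primitive. Its cohomology is therefore
\[
H=E(\eta_1,\eta_2,\dots)\otimes\fp[\zeta_1,\zeta_2,\dots],
\]
where $\eta_k\in H^1$ has weight $p^k-1$ and $\zeta_k\in H^2$ has weight $p^{k+1}-p$. Milnor's coproduct gives the coaction $\eta_k\mapsto\sum_{l\ge1}\xi_{k-l}^{p^l}\otimes\eta_l$. The spectral sequence is now
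\[
E_2^{i,j}=\Cotor^i_{\fp[\xi_1^p,\xi_2^p,\dots]}(\fp,H^j)\Longrightarrow\Ext_{A'}^{i+j}.
\]
The Frobenius identifies $A'_*$ with $\fp[\xi_1^p,\xi_2^p,\dots]$, so the edge map from $E_2^{s,0}$ is $\p^0$. It remains to show that $E_2^{i,j}$ vanishes in weight $n$ when $i+j=s$ and $j>0$.

Filter $H^j$ by weight. This shows that every weight of $E_2^{i,j}$ has the form $pw+w'$. Here $w$ is a weight of $\Ext^i_{A'}$, and $w'$ is the weight of a monomial with $\lambda$ factors $\eta_k$ and $\mu$ factors $\zeta_k$, where $\lambda+2\mu=j$. Note that $pw+w'\equiv-\lambda\pmod p$. As this holds for all $i$ and $j$, every weight $w$ of $\Ext_{A'}^i$ itself satisfies $w\equiv-\nu\pmod p$ for some $0\le\nu\le i$.

Now let $i+j=s$, $j>0$ and $pw+w'=n$. Then $p$ divides $\lambda$. If $\lambda=0$, then
\[
n\equiv-p(\nu+\mu)\pmod{p^2},\qquad 0<\nu+\mu\le s-\mu<p,
\]
which contradicts $p^2\mid n$. So $\lambda=s=p$ and $i=0$.

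In this last case, we are looking for a primitive monomial $\eta_{k_1}\cdots\eta_{k_s}$ with $k_1<\dots<k_s$, since distinct such monomials have distinct weights. It is not $\eta_1\cdots\eta_s$, whose weight is less than $p^{s+1}$. The coefficient of $\eta_1\cdots\eta_s$ in its coaction is $\det(\xi_{k_m-l}^{p^l})_{1\le l,m\le s}$. The diagonal term of this determinant is non-zero. It cannot cancel, because a monomial $\prod_l\xi_{d_l}^{p^l}$ determines all the $d_l$. Hence there is no such primitive.
\end{proof}

\section{The mod $p$ Lannes-Zarati homomorphism}

Let $(F_\bullet,d)$ be a minimal free resolution of $\Sigma^{1-s}\fp$, and let $t\ge0$. An element $\alpha\in\Ext_A^{s,s+t}$ is an $A$-linear map $F_s\to\Sigma^{t+1}\fp$. Its target is unstable, so it factors through $\mathscr DF_s$ and induces a map
\[
\mathscr D_s\Sigma^{1-s}\fp=H_s(\mathscr DF_\bullet)\to\Sigma^{t+1}\fp.
\]
By definition, $\varphi_s(\alpha)$ is this map, read through Zarati's isomorphism $\mathscr D_s\Sigma^{1-s}\fp\cong\Sigma\mathscr B[s]$ \cite{Zarati}. Thus $\varphi_s(\alpha)=0$ if and only if $\alpha$ vanishes on the cycles of $\mathscr DF_s$.

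\begin{lemma}\label{lm:zero}
For $s\ge1$, the homomorphism $\varphi_s$ is injective in stem $t=0$.
\end{lemma}

\begin{proof}
An unstable module has no non-zero $A$-decomposable element of degree $1$. By minimality, $d(\mathscr DF_s)\subset\bar A\,\mathscr DF_{s-1}$. So every element of degree $1$ in $\mathscr DF_s$ is a cycle, and $\varphi_s(\alpha)=0$ implies $\alpha=0$.
\end{proof}

\begin{proposition}\label{pro:extend}
Let $s\ge3$, $t>0$ and $\alpha\in\Ext_A^{s,s+t}$, with $\varphi_s(\alpha)\ne0$. Then there is a linear form $z$ on $Z_s$, supported in degree $t$, which vanishes on $\bar AZ_s$ but not on $\mathscr B[s]$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:DM}, $\mathscr B[s]$ is zero in degrees $1,\dots,s$, so $t>s$. Put $k=s-2$. The target $\Sigma^{t+1-k}\fp$ of $\Sigma^{-k}\alpha$ is still unstable, so $\alpha$ factors through $\Sigma^k\mathscr D\Sigma^{-k}F_s$. Hence $\varphi_s(\alpha)$ factors through the canonical map $\mathscr D_s\Sigma^{1-s}\fp\to\Sigma^k\mathscr D_s\Sigma^{1-s-k}\fp$.

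After $s-1$ suspensions, Theorem \ref{thm:Powell} turns this into a non-zero composite of $A$-linear maps
\[
H_sC(s-1)\to H_sC(2s-3)\xrightarrow{\ g\ }\Sigma^{s+t}\fp,
\]
the first being induced by inclusion. Now $C(s-1)_s=\Sigma^s\mathscr B[s]$. By Theorem \ref{thm:DM} and \eqref{eq:cycles}, $\Sigma^sZ_s$ is an $A$-submodule of the cycles of $C(2s-3)_s$. We take $z(\gamma)=g([\Sigma^s\gamma])$.
\end{proof}

\section{The power operations}

\subsection{The operation $\p^0$}

\begin{lemma}[{Cf. \cite{Hung03}, \cite[Section 5]{CN}}]\label{lm:P0}
Let $s\ge1$, $t\ge0$ and $\alpha\in\Ext_A^{s,s+t}$. If $\varphi_s(\alpha)=0$, then $\varphi_s(\p^0\alpha)=0$.
\end{lemma}

\begin{proof}
We claim that $\varphi_s(\alpha)=0$ if and only if there is an embedding $\iota$ of $\Sigma^{t+1}\fp$ in an unstable module $J$ such that $\iota_*\alpha=0$ in $\Ext_A^s(\Sigma^{1-s}\fp,J)$. Indeed, if $\iota\alpha=fd$ with $f:F_{s-1}\to J$, then $f$ factors through $\mathscr DF_{s-1}$, so $\alpha$ kills the cycles of $\mathscr DF_s$. Conversely, if $\alpha$ kills these cycles, then $\Sigma^{t+1}\fp$ embeds in the pushout $J$ of $\mathscr DF_{s-1}\leftarrow\mathscr DF_s\to\Sigma^{t+1}\fp$, and $\iota_*\alpha=0$.

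For an $A$-module $M$, define $M^{(p)}$ by multiplying all degrees by $p$ and restricting the action along the dual of the Frobenius. Thus $P^{pi}$ acts as $P^i$ did, while $\beta$ and the other $P^j$ act as zero. This functor is exact, preserves unstable modules, and induces $\p^0$ on $\Ext_A$. Apply $M\mapsto\Sigma^{(p-1)(s-1)}M^{(p)}$, which fixes $\Sigma^{1-s}\fp$. It carries an embedding as above for $\alpha$ to one for $\p^0\alpha$.
\end{proof}

\subsection{The Cartier operator}
We identify $g\,x_1\cdots x_s$ with the differential form $g\,dy_1\wedge\dots\wedge dy_s$, for $g\in\fp(y_1,\dots,y_s)$. For rational functions $w=(w_1,\dots,w_s)$, we write $\dlog w=dw_1/w_1\wedge\dots\wedge dw_s/w_s$.

The Cartier operator (see \cite{Cartier}, \cite[Theorem 7.2]{Katz}) is an additive operator $\kappa$ on these forms with the following property. For every $w$ with non-zero Jacobian and every $a\in\mathbb Z^s$,
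\begin{equation}\label{eq:Cartier}
\kappa(w^a\dlog w)=
\begin{cases}
w^{a/p}\dlog w,& a\in p\mathbb Z^s,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
We use it first for $w=y$ and then for $w=c$.

\begin{lemma}[Cf. \cite{Kameko}, \cite{Minami}]\label{lm:Kameko}
On $x_1\cdots x_s\,\fp[y_1,\dots,y_s]$, we have $\kappa P^{pi}=P^i\kappa$.
\end{lemma}

\begin{proof}
By the Cartan formula,
\[
P^{pi}(y^a\dlog y)=\sum_{j_1+\dots+j_s=pi}\ \prod_l\binom{a_l-1}{j_l}\,y^{a+(p-1)j}\dlog y.
\]
The operator $\kappa$ kills a term unless $j\equiv a\pmod p$. In that case, Lucas' theorem shows that the coefficient is zero unless $a\equiv j\equiv0\pmod p$. For the remaining terms, use $\binom{pa'-1}{pj'}\equiv\binom{a'-1}{j'}\pmod p$.
\end{proof}

By the chain rule and \eqref{eq:theta},
\[
L^p\det(\partial c_i/\partial y_j)=\det(\theta_kc_i)_{1\le k\le s,\,0\le i<s}=\pm c_0^{s+1}.
\]
So the Jacobian of $c=(c_0,\dots,c_{s-1})$ is $\pm c_0^s/L$. For $e=(e_0,\dots,e_{s-1})\in\mathbb Z^s$, we therefore have
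\begin{equation}\label{eq:e}
[e]:=c^e\dlog c=\pm\,r_0\cdots r_{s-1}\,c_0^{e_0+s-1}c_1^{e_1-1}\cdots c_{s-1}^{e_{s-1}-1},
\end{equation}
with a sign independent of $e$. The degree of $[e]$ is $2n(e)-s$, where
\[
n(e)=\sum_{i<s}e_i(p^s-p^i).
\]

Put $W_j=\Span\{[e]: e_0\ge j,\ e_1,\dots,e_{s-1}\ge1\}$. By Theorem \ref{thm:DM}, $W_{2-s}$ is the intersection of $Z_s$ with $x_1\cdots x_s\,\fp[y_1,\dots,y_s]$, so it is an $A'$-module. For $s\ge2$, so is $W_0=c_0^{s-2}W_{2-s}$, because $c_0$ is a product of linear forms and hence divides each $P^ic_0$. By \eqref{eq:Cartier}, $\kappa W_0=W_0$.

\begin{lemma}\label{lm:hit}
If $[e]\in W_{j+1}$ and $e\notin p\mathbb Z^s$, then $[e]\in\theta_kW_j$ for some $1\le k\le s$.
\end{lemma}

\begin{proof}
Let $\omega=r_0\cdots r_{s-1}=x_1\cdots x_s/L$. Since $c_0=\pm L^{p-1}$, we have $\theta_k\omega=(\theta_kc_0/c_0)\,\omega$. Let $\epsilon_0,\dots,\epsilon_{s-1}$ be the standard basis of $\mathbb Z^s$. Then \eqref{eq:theta} and \eqref{eq:e} give
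\[
\theta_k[e-\epsilon_0+\epsilon_k]=-e_k[e]\quad(1\le k<s),\qquad
\theta_s[e-\epsilon_0]=(e_0+\dots+e_{s-1})[e].
\]
At least one of these $s$ coefficients is prime to $p$.
\end{proof}

\section{The behavior of the mod $p$ Lannes-Zarati homomorphism}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and $3\le s\le p$. Then
\[
\varphi_s:\Ext_A^{s,s+t}(\fp,\fp)\to(\fp\otimes_A\mathscr R_s\fp)^\#_t
\]
is injective for $t=0$ and zero for every $t>0$. In particular, this holds for $\varphi_3$ at every odd prime.
\end{theorem}

\begin{proof}
The case $t=0$ is Lemma \ref{lm:zero}. Suppose that $\varphi_s(\alpha)\ne0$ for some $\alpha\in\Ext_A^{s,s+t}$, with $t>0$ as small as possible. Take $z$ as in Proposition \ref{pro:extend}, and a monomial $r_Ic^b\in\mathscr B[s]$ of degree $t$ with $z(r_Ic^b)\ne0$.

\smallskip
\noindent\textbf{Step 1: the monomial lies in $W_{3-s}$.}
If $I=\emptyset$, then $2(p-1)$ divides $t$, and $\alpha=0$ by Proposition \ref{pro:Ext}(1). If $0<|I|<s$, then $b_0\ge1$. Choosing $0\le k<s$ with $k\notin I$, we get from \eqref{eq:Q}
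\[
r_Ic^b=Q_k(r_kr_Ic^b)\in\bar AZ_s.
\]
Both cases are impossible, so $|I|=s$. Then $2b_0\ge s\ge3$ gives $b_0\ge2$. By \eqref{eq:e}, the monomial is $\pm[e]$ with $[e]\in W_{3-s}$, and $s+t=2n(e)$.

\smallskip
\noindent\textbf{Step 2: $p^2$ divides $n(e)$.}
Since $W_{2-s}\subset Z_s$, Lemma \ref{lm:hit} shows that $z$ kills every $[f]\in W_{3-s}$ with $f\notin p\mathbb Z^s$. In particular, $e=pe'$ for some $e'\in\mathbb Z^s$. As $e_0\ge3-s>-p$, we have $[e']\in W_0$.

Define a linear form $z'$ on $W_0$ by $z'[f]=z[pf]$. By \eqref{eq:Cartier} and the preceding paragraph, $z=z'\kappa$ on $W_0$. For $\gamma\in W_0$ and $i>0$, Lemma \ref{lm:Kameko} gives
\[
z'(P^i\kappa\gamma)=z'(\kappa P^{pi}\gamma)=z(P^{pi}\gamma)=0.
\]
Since $\kappa W_0=W_0$, the form $z'$ kills all $A'$-decomposable elements of $W_0$. But $z'[e']\ne0$. So Lemma \ref{lm:hit}, with $j=0$, shows that $e_0'=0$ or $e'\in p\mathbb Z^s$. In either case $n(e')\equiv-e_0'\equiv0\pmod p$, and $p^2$ divides $n(e)=p\,n(e')$.

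\smallskip
\noindent\textbf{Step 3: descent.}
The number $n(e)$ is also divisible by $p-1$. Since $e_0'\ge0$ and the other $e_i'$ are positive,
\[
n(e')\ge(p^s-p)+(p^s-p^2)\ge p^s.
\]
Proposition \ref{pro:Ext}(2) therefore gives $\alpha=\p^0\alpha'$, where $\alpha'$ has stem $t'=2n(e')-s$ and $0<t'<t$. By the choice of $t$, we have $\varphi_s(\alpha')=0$. Then $\varphi_s(\alpha)=0$ by Lemma \ref{lm:P0}, a contradiction.
\end{proof}

\begin{remark}\rm
Step 1 shows why the vanishing begins at $s=3$. For $s\ge3$, a monomial of $\mathscr B[s]$ with $|I|=s$ has a spare factor $c_0$ inside $Z_s$, and Lemma \ref{lm:hit} uses exactly that factor. For $s\le2$ one has $\mathscr B[s]=Z_s$, and $\varphi_s$ is indeed non-zero in some positive stems \cite{CN1}. We make no claim for $s>p$.
\end{remark}

\end{document}
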